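\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\op}{^{\mathrm{op}}}

\newtheorem{thm}{Theorem}[section]
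\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Generic Polynomials for Exceptional Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study Noether's problem for the finite exceptional groups of Lie type over fields of the defining characteristic that contain a suitable finite field. We prove that it has a positive answer for the Suzuki groups, both families of Ree groups, $G_2(q)$ and ${}^3D_4(q)$. We also show that the simply connected groups $E_6(q)$ and ${}^2E_6(q)$ have generic polynomials for every $q$, and that $F_4(q)$ and $E_7(q)$ have them for even $q$. In characteristic $2$, this leaves $E_8(q)$ as the only undecided simply connected type. The proofs describe Galois extensions by Frobenius modules whose underlying torsor need not be trivial.
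\end{abstract}

\section{Introduction}
Let $\Gamma$ be a finite group and $k$ a field. \textit{Noether's problem} asks whether the field of invariants $k(x_\gamma \mid \gamma\in\Gamma)^\Gamma$ of the regular representation is purely transcendental over $k$. A positive answer yields a \textit{generic polynomial}: a separable polynomial $P\in k(t_1,\dots,t_n)[X]$ with Galois group $\Gamma$ such that every Galois extension with group $\Gamma$ of every field containing $k$ is the splitting field of a specialization of $P$. Both properties can fail, even if $k$ is algebraically closed (\cite{SalNoether}). Finite simple groups are a natural test case. Their unramified Brauer groups vanish (\cite{Kun}), so the classical obstruction says nothing about them, but positive results are scarce.\\
\\
For groups of Lie type, it is natural to begin with fields of the defining characteristic $p$. Here the answer is positive for $\GL_n(\F_q)$ and $\SL_n(\F_q)$ by Dickson's theorem (\cite{Dickson}). The symplectic, orthogonal and unitary groups can also be treated by computing invariants (see \cite{CK} and \cite{JLY}). A more conceptual approach uses \textit{Frobenius modules}. If $G$ is a connected linear algebraic group over $\F_q$ and $D\in G(K)$, then the solutions $Y$ in $G$ of
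\[ D\cdot\Frob_q(Y)=Y \]
form a torsor under $G(\F_q)$. Such equations were used in \cite{Nori}, \cite{Matzat} and \cite{AM} to realize groups of Lie type as Galois groups. If all $G$-torsors over fields are trivial, then every $G(\F_q)$-extension arises in this way, and a generic $D$ gives a generic polynomial. This was worked out in \cite{MS} and \cite{CFM}, which are the closest predecessors of this paper. The Lang isogeny was also applied to the unramified cohomology of these groups in \cite{BPT}. However, the only simple algebraic groups all of whose torsors are trivial are $\SL_n$ and $\Sp_{2n}$. A variant of the argument covers the Suzuki groups, but it does not apply as it stands to any other exceptional family.\\
\\
The \textbf{main results} of this paper concern these families.
\begin{itemize}
\item Noether's problem has a positive answer for ${}^2B_2(q)$, ${}^2F_4(q)$ and $G_2(q)$ with $q$ even over every field of characteristic $2$. The same holds for ${}^2G_2(q)$ and $G_2(q)$ with $q$ odd over every field containing $\F_q$, and for ${}^3D_4(q)$ over every field containing $\F_{q^3}$ (Theorem \ref{main1}).
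\item The simply connected groups $E_6(q)$ and ${}^2E_6(q)$ have generic polynomials over every infinite field containing $\F_q$ and $\F_{q^2}$, respectively. If $q$ is even, then $F_4(q)$ and $E_7(q)$ have generic polynomials over every infinite field containing $\F_q$ (Theorem \ref{main2}).
\end{itemize}
As far as we know, these statements are new, apart from the easy Suzuki case. They do not cover everything. We prove nothing about $E_8(q)$, about $F_4(q)$ and $E_7(q)$ for odd $q$, or about the quotients of $E_6(q)$ and ${}^2E_6(q)$ by a non-trivial center. In the second result, we do not claim that the invariant fields are rational.\\
\\
Our starting point is that every $\Gamma$-extension comes from a Frobenius module, provided that we allow a non-trivial $G$-torsor $T$ as the underlying object. This torsor is isomorphic to its own Frobenius twist. For the groups in the first result, this condition either forces $T$ to be trivial or reduces it to an octonion algebra. For the groups in the second result, $T$ comes from an Albert algebra, and we show instead that Frobenius modules lift from residue fields to local rings. Galois extensions are insensitive to purely inseparable base change, so we may work over perfect rings. In characteristic $2$ this provides square roots in Albert algebras, and it makes every group of type $E_7$ that occurs isotropic. The deep inputs are the Tits--Weiss conjecture, proved in \cite{ACP} and \cite{Thakur}, and the theorem of Fedorov and Panin (\cite{FP}). The idea of deducing retract rationality from statements of Kneser--Tits type is taken from the theory of isotropic groups (see \cite{Gille}).\\
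\\
We recall the necessary facts on invariant fields in Section \ref{basics} and fix notation in Section \ref{notation}. Section \ref{criteria} contains two criteria in terms of Frobenius modules, one for stable rationality and one for the existence of generic polynomials. Section \ref{albert} provides the results on Albert algebras that are needed to verify them. The main theorems are proved in Section \ref{main}, and Section \ref{grunwald} applies them to Galois extensions of global function fields.

\section{Basics of Noether's Problem}\label{basics}
This section collects standard material; general references are \cite{JLY}, \cite{SalGeneric} and \cite{SalRetract}. Torsors are right torsors for the fppf topology. If $T$ is a torsor under a group $H$ over a field $K$ and $X$ is a quasi-projective $H$-variety, we write ${}^TX=(T\times X)/H$ for the twist of $X$ by $T$.

\begin{Def}
A finitely generated field extension $E/k$ is \emph{rational} if it is purely transcendental, and \emph{stably rational} if some $E(t_1,\dots,t_r)$ is rational over $k$. It is \emph{retract rational} if $E=k(X)$ for a variety $X$ whose identity factors as a composition of rational maps $X\dashrightarrow\A^n\dashrightarrow X$.
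\end{Def}

Let $V$ be a faithful representation of a finite group $\Gamma$ over $k$, and let $Y$ be the $\Gamma$-torsor $\Spec k(V)$ over $K=k(V)^\Gamma$. For every geometrically integral $\Gamma$-variety $X$, we have $k(V\times X)^\Gamma=K({}^YX)$. A twist of an affine space by affine transformations is again an affine space, by Hilbert's Theorem 90. This gives the no-name lemma.

\begin{lemma}\label{noname}
\begin{enumerate}
\item If $\Gamma$ acts faithfully on a geometrically integral variety $X$ and $V$ is a representation of $\Gamma$, then $k(X\times V)^\Gamma$ is rational over $k(X)^\Gamma$.
\item If $W\to V$ is a surjection of representations and $V$ is faithful, then $k(W)^\Gamma$ is rational over $k(V)^\Gamma$.
\end{enumerate}
\end{lemma}

\begin{thm}[Saltman, DeMeyer]\label{saltman}
Let $k$ be infinite and let $V$ be a faithful representation of $\Gamma$. Then $\Gamma$ has a generic polynomial over $k$ if and only if $k(V)^\Gamma$ is retract rational. This holds in particular if $k(V)^\Gamma$ is stably rational.
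\end{thm}
\noindent See \cite{SalRetract}, \cite{DeMeyer} and \cite[Section 5.2]{JLY}. Retract rationality is closely related to lifting torsors. We need the following two forms of this principle of Saltman.

\begin{lemma}\label{lifttorsor}
Let $k$ be infinite. Let $H$ be a smooth linear algebraic group over $k$ with a generically free representation $V$ such that $k(V)^H$ is stably rational. Then for every local $k$-algebra $R$, every $H$-torsor over the residue field $K$ of $R$ lifts to $R$.
\end{lemma}
\begin{proof}
After adding trivial summands to $V$, there is a dense open subset $U\subseteq V$ that is an $H$-torsor over an open subset $Z$ of an affine space. Let $T$ be a torsor over $K$. Then ${}^TU$ is a dense open subset of the vector space ${}^TV$, so it has a $K$-point. The fiber of $U\to Z$ over the image $z\in Z(K)$ of this point is isomorphic to $T$. Lift $z$ to $Z(R)$ and take the fiber over the lift.
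\end{proof}

\begin{Def}
Let $k$ be an infinite field of characteristic $p$. A \emph{test ring} is the perfect closure $S=\bigcup_n R^{1/p^n}$ of a localization $R$ of a polynomial ring $k[t_1,\dots,t_r]$ at a prime ideal.
\end{Def}

A test ring is a local domain. Its residue field and its field of fractions are perfect and infinite.

\begin{lemma}\label{test}
Assume that for every test ring $S$, every $\Gamma$-torsor over the residue field of $S$ lifts to $S$. Then $\Gamma$ has a generic polynomial over $k$.
\end{lemma}
\begin{proof}
Let $V$ be a faithful representation, and let $U\subseteq V$ be the open subset on which $\Gamma$ acts freely. Write $K=k(V)^\Gamma$ as the residue field of a localization $R$ of a polynomial ring. Passing to the perfect closure does not change the category of finite \'etale covers. Hence the torsor $\Spec k(V)$ over $K$ lifts to a torsor $Y$ over $R$. The generic point of $V$ defines a $K$-point of ${}^YU$. It lifts to an element of the free $R$-module ${}^YV$, and this lift lies in ${}^YU$ because $R$ is local. We obtain a morphism $\Spec R\to U/\Gamma$ whose restriction to the closed point is the generic point of $U/\Gamma$. Thus $K$ is retract rational, and Theorem \ref{saltman} applies.
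\end{proof}

\begin{lemma}\label{GS}
Let $S$ be a test ring and $G$ a reductive group over $k$. Two $G$-torsors over $S$ that are isomorphic over $\Quot(S)$ are isomorphic.
\end{lemma}
\begin{proof}
The torsors are defined over some $R^{1/p^n}$, and for large $n$ the isomorphism is defined over its field of fractions. This ring is regular, local and contains an infinite field. Over such a ring, a generically trivial torsor under a reductive group scheme is trivial by \cite[Theorem 1]{FP}. Apply this to the scheme of isomorphisms between the two torsors.
\end{proof}

\section{Notation}\label{notation}
The following notation is used in the rest of the paper.
\begin{description}
\item[$q$] a power of a prime $p$.
\item[$G$] a connected reductive group over $\F_p$.
\item[$\Frob_q$] the $q$-power Frobenius endomorphism of $G$.
\item[$F$] an endomorphism of $G$ over $\F_p$, some power of which equals $\Frob_Q$ for a power $Q$ of $p$.
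\item[$\Gamma$] the finite group $G^F\leq G(\F_Q)$ of fixed points of $F$.
\item[$k$] a field containing $\F_Q$. Thus $\Gamma$ is a constant subgroup of $G$ over $k$.
\item[$X^{(q)}$] the base change of an object $X$ over a ring along the map $a\mapsto a^q$.
\item[$F_*T$] the $G$-torsor obtained from a $G$-torsor $T$ by extending the structure group along $F$. The relative Frobenius of $T$ shows that $(\Frob_q)_*T\cong T^{(q)}$.
\end{description}

The groups of Lie type arise as follows. In each case $G$ is split and simply connected, $\tau$ is a graph automorphism, and $\theta$ is the special isogeny with $\theta^2=\Frob_p$.
\begin{center}
\begin{tabular}{llll}
$\Gamma$ & $G$ & $F$ & $Q$\\ \hline
$G_2(q)$, $F_4(q)$, $E_6(q)$, $E_7(q)$ & $G_2$, $F_4$, $E_6$, $E_7$ & $\Frob_q$ & $q$\\
${}^2E_6(q)$ & $E_6$ & $\tau\circ\Frob_q$ & $q^2$\\
${}^3D_4(q)$ & $\Spin_8$ & $\tau\circ\Frob_q$ & $q^3$\\
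${}^2B_2(q)$, ${}^2F_4(q)$ with $q=2^{2m+1}$ & $\Sp_4$, $F_4$ & $\theta\circ\Frob_{2^m}$ & $q$\\
${}^2G_2(q)$ with $q=3^{2m+1}$ & $G_2$ & $\theta\circ\Frob_{3^m}$ & $q$
\end{tabular}
\end{center}

\section{Criteria in Terms of Frobenius Modules}\label{criteria}
We translate both questions about $\Gamma$ into questions about $G$-torsors and their automorphism groups.

\subsection{Frobenius Modules with $G$-Structure}
\begin{Def}
A \emph{Frobenius module} over a $k$-algebra $R$ is a pair $(T,\varphi)$, where $T$ is a $G$-torsor over $R$ and $\varphi\colon F_*T\to T$ is an isomorphism. We call $T$ the \emph{underlying torsor}.
\end{Def}

If $T$ is trivial, then $\varphi$ is given by a matrix $D\in G(R)$, as in the introduction. The next statement is a well-known form of Lang's theorem.

\begin{prop}\label{lang}
Extension of the structure group from $\Gamma$ to $G$ gives an equivalence between $\Gamma$-torsors and Frobenius modules over $R$. It is compatible with base change.
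\end{prop}
\begin{proof}
By the Lang--Steinberg theorem (\cite[10.1]{Steinberg}), the map $y\mapsto yF(y)^{-1}$ from $G$ to $G$ is surjective. It is \'etale because the differential of $F$ is nilpotent. Hence it is a $\Gamma$-torsor. If $Y$ is a $\Gamma$-torsor, then $T=Y\times^\Gamma G$ carries a canonical isomorphism $F_*T\to T$, since $F$ is the identity on $\Gamma$. Conversely, let $(T,\varphi)$ be given, and let $f\colon T\to F_*T$ be the canonical $F$-equivariant map. On a covering that trivializes $T$, the equation $\varphi(f(y))=y$ reads $DF(y)=y$. It therefore defines a $\Gamma$-torsor inside $T$. The two constructions are inverse to each other.
\end{proof}

\begin{lemma}\label{perfect}
Let $(T,\varphi)$ be a Frobenius module over a field $K$. If $T$ becomes trivial over the perfect closure of $K$, then $T$ is trivial.
\end{lemma}
\begin{proof}
The torsor $T$ is trivial over $K^{1/Q^j}$ for some $j$, which means that $T^{(Q^j)}$ is trivial. Iterating $\varphi$ gives $T^{(Q^j)}\cong T$.
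\end{proof}

\subsection{A Criterion for Stable Rationality}
\begin{prop}\label{crit1}
Let $A\leq\Gamma$ be a subgroup that meets the center of $G$ trivially. Suppose that $A=1$, or that $p$ is odd and $A$ is an elementary abelian $2$-group. Assume the following for every field $K\supseteq k$.
\begin{enumerate}
\item If $(T,\varphi)$ is a Frobenius module over $K$, then $T/A$ is $K$-rational.
\item If $A$ acts on $G$ by conjugation, then the twist of $G$ by any $A$-torsor over $K$ is $K$-rational.
\end{enumerate}
Then $k(V)^\Gamma(t_1,\dots,t_d)$ is rational over $k$ for every faithful representation $V$ of $\Gamma$, where $d=\dim G$.
\end{prop}
\begin{proof}
Put $X=G/A$. If $\gamma\in\Gamma$ acts trivially on $X$, then all conjugates of $\gamma$ lie in the finite group $A$. As $G$ is connected, $\gamma$ is central, so $\gamma=1$. Thus $\Gamma$ acts faithfully on $X$. Also $A$ acts faithfully on $G$ by conjugation.\\
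\\
The twist of $X$ by a $\Gamma$-torsor is $T/A$, where $T$ is the underlying torsor of the corresponding Frobenius module. By the first assumption,
\[ k(V\times X)^\Gamma\cong k(V)^\Gamma(t_1,\dots,t_d). \]
By Lemma \ref{noname}, the same field is rational of transcendence degree $\dim V$ over $k(X)^\Gamma$. The map $g\mapsto g^{-1}F(g)$ identifies $\Gamma\backslash G$ with $G$. It turns right translation by $A$ into conjugation, because $F$ fixes $A$ pointwise. Hence $k(X)^\Gamma\cong k(G)^A$. Applying Lemma \ref{noname} to $A$, we get
\[ k(V\times X)^\Gamma\cong k(V\times G)^A. \]
By the second assumption, the right-hand side is rational over $k(V)^A$. Finally, $A$ acts diagonally in a suitable basis of $V$. So $k(V)^A$ is generated by a basis of the lattice of invariant monomials, and it is rational.
\end{proof}

For $A=1$, the assumptions hold if $G$ is $k$-rational and all underlying torsors are trivial.

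\subsection{A Lifting Criterion}
\begin{prop}\label{crit2}
Let $k$ be infinite. Assume that for every test ring $S$ with residue field $K$ and every Frobenius module $(T,\varphi)$ over $K$, the torsor $T$ has a lift $\tilde T$ to $S$ such that
\begin{enumerate}
\item $F_*\tilde T$ and $\tilde T$ are isomorphic over $\Quot(S)$, and
\item the reduction map $\Aut(\tilde T)\to\Aut(T)$ is surjective.
\end{enumerate}
Then $\Gamma$ has a generic polynomial over $k$.
\end{prop}
\begin{proof}
By Lemma \ref{GS}, there is an isomorphism $\psi\colon F_*\tilde T\to\tilde T$ over $S$. Its reduction differs from $\varphi$ by an automorphism of $T$. Composing $\psi$ with a lift of this automorphism, we obtain a lift of $(T,\varphi)$. Now apply Proposition \ref{lang} and Lemma \ref{test}.
\end{proof}

\section{Albert Algebras}\label{albert}
In this section we lift Albert algebras and their automorphisms to test rings, and we compare them with their Frobenius twists.

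\subsection{Preliminaries}
We use the following facts, which hold in every characteristic; see \cite{GPR}. An Albert algebra $J$ is determined by its cubic norm $N=N_J$ and its unit element. Let $\Str(J)$ be the group of linear bijections that multiply $N$ by a scalar, called the \emph{multiplier}. Let $\Inv(J)$ be the subgroup where the multiplier is $1$. Then $\Aut(J)$ is the stabilizer of $1\in J$ in $\Str(J)$. For the split Albert algebra $J_0$, the groups $\Aut(J_0)$ and $\Inv(J_0)$ are the split simply connected groups $F_4$ and $E_6$. The group $\Str(J)$ is reductive with derived group $\Inv(J)$. Over an algebraically closed field, it acts transitively on the invertible elements of $J$, and $\Inv(J)$ acts transitively on the elements of norm $1$.\\
\\
Every invertible element $a$ defines an operator $U_a\in\Str(J)$ with multiplier $N(a)^2$. We have
\[ U_a(1)=a^2,\qquad U_{\lambda a}=\lambda^2U_a,\qquad U_{a^n}=U_a^n,\qquad U_{U_a(b)}=U_aU_bU_a, \]
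and $gU_ag^{-1}=U_{g(a)}$ for every automorphism $g$. Over a local ring $S$, we call $a$ \emph{regular} if its characteristic polynomial is separable over the residue field. Then $S[a]\subseteq J$ is a cubic \'etale algebra, and the powers and the norm of $J$ restrict to those of $S[a]$.\\
\\
Let $L$ be a quadratic \'etale algebra with conjugation $\mu\mapsto\bar\mu$. Let $B$ be an Azumaya algebra of degree $3$ over $L$ with a unitary involution $\iota$. Let $u\in\Sym(B,\iota)$ and $\mu\in L$ be invertible with $\Nrd(u)=\mu\bar\mu$. The \emph{Tits construction} $J(B,\iota,u,\mu)$ is the Albert algebra on $\Sym(B,\iota)\oplus B$ with unit $(1,0)$ and norm
\begin{equation}\label{titsnorm}
N(a,x)=\Nrd(a)+\Tr_L(\mu\Nrd(x))-\Trd(a\,x\,u\,\iota(x)).
\end{equation}
We allow $L$ to be split, so that the first Tits construction is included.

\begin{thm}[Tits, McCrimmon]\label{tits}
Every Albert algebra over a field is of the form $J(B,\iota,u,\mu)$. This algebra is a division algebra if and only if $\mu\notin\Nrd(B^\times)$.
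\end{thm}
\noindent See \cite{McC} and \cite{GPR}. An Albert algebra over a field that is not a division algebra is an algebra of hermitian $3\times3$-matrices over an octonion algebra. It is split if this octonion algebra is split.

\begin{cor}\label{division}
An Albert division algebra over $K$ remains a division algebra over every finite separable extension $K'$ of degree prime to $3$.
\end{cor}
\begin{proof}
Suppose that $\mu$ is a reduced norm over $K'$. Norms of reduced norms are reduced norms, so $\mu^{[K':K]}\in\Nrd(B^\times)$. Since $\mu^3=\Nrd(\mu)$, it follows that $\mu\in\Nrd(B^\times)$.
\end{proof}

\begin{thm}[Tits--Weiss conjecture, \cite{ACP}, \cite{Thakur}]\label{TW}
For every Albert algebra $J$ over a field $K$, the group $\Str(J)(K)$ is generated by the scalars and the operators $U_a$ with $a$ invertible.
\end{thm}

\subsection{Lifting Albert Algebras}
The first step of the next proof is the slice argument familiar from the theory of generic matrices (compare \cite{Formanek}).

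\begin{prop}\label{liftalbert}
Let $S$ be a test ring with residue field $K$. Every Albert algebra over $K$ lifts to $S$.
\end{prop}
\begin{proof}
Write the algebra as $J(B,\iota,u,\mu)$. Pairs $(B,\iota)$ correspond to torsors under $H=\PGL_3\rtimes\Z/2\Z$. This group acts on the space $V$ of pairs $(X,Y)$ of $3\times3$-matrices by conjugation and transposition. We check the assumptions of Lemma \ref{lifttorsor}.\\
\\
Restrict to the slice where $X$ is diagonal with distinct entries $x_1,x_2,x_3$. Its stabilizer in $H$ is an extension of $W=S_3\times\Z/2\Z$ by the diagonal torus. The torus acts freely where the off-diagonal entries of $Y=(y_{ij})$ are non-zero. The quotient has the coordinates $x_i$, $y_{ii}$ and
\[ p_1=y_{23}y_{32},\quad p_2=y_{13}y_{31},\quad p_3=y_{12}y_{21},\quad c=y_{12}y_{23}y_{31},\quad c'=y_{21}y_{32}y_{13}, \]
subject to the single relation $cc'=p_1p_2p_3$. The group $W$ permutes these coordinates faithfully, so $V$ is generically free. Projection from the origin is a $W$-equivariant birational map from the hypersurface $cc'=p_1p_2p_3$ to $\PP^4$. Hence $k(V)^H=k(\A^6\times\PP^4)^W$. By Hilbert's Theorem 90, adjoining one variable gives $k(\A^{11})^W$. By Lemma \ref{noname}, this field is stably isomorphic to the field of invariants of $S_3\times S_2$ on $\A^3\times\A^2$, which is rational. Thus $(B,\iota)$ lifts to $S$.\\
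\\
Now lift $u$ to a symmetric element $\tilde u$ and $\mu$ to an element $\tilde\mu$. The unit $\lambda=\tilde\mu\bar{\tilde\mu}/\Nrd(\tilde u)\in S$ reduces to $1$. The pair $(\lambda\tilde u,\lambda\tilde\mu)$ lifts $(u,\mu)$ and satisfies the norm condition. The Tits construction for these data is the required lift.
\end{proof}

\subsection{Frobenius Twists}
\begin{prop}\label{twist}
Let $J$ be an Albert algebra over an infinite perfect field $K$ of characteristic $p$. Then the norm forms of $J^{(p)}$ and $J$ are isometric. If $p=2$, then $J^{(p)}\cong J$.
\end{prop}
\begin{proof}
Write $J=J(B,\iota,u,\mu)$. We first simplify the form (\ref{titsnorm}). For $w\in B^\times$, the substitution $x\mapsto xw$ replaces $(u,\mu)$ by $(wu\iota(w),\mu\Nrd(w))$. Taking $w=\mu^{-1}u$, we may assume that $\Nrd(u)=\mu\bar\mu=1$. Put $\iota'(x)=u\iota(x)u^{-1}$. Then $a\mapsto ua$ maps $\Sym(B,\iota)$ onto $\Sym(B,\iota')$ and preserves reduced norms. Moreover $\Trd(axu\iota(x))=\Trd(ua\cdot x\iota'(x))$. After renaming $\iota'$, the norm form is therefore isometric to
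\[ N_{B,\iota,\mu}(a,x)=\Nrd(a)+\Tr_L(\mu\Nrd(x))-\Trd(a\,x\,\iota(x)),\qquad \mu\bar\mu=1. \]
Multiplying $x$ by a scalar, and applying the semilinear isomorphism $\iota\colon B\to B\op$, respectively, we obtain
\begin{equation}\label{moves}
N_{B,\iota,\mu}\cong N_{B,\iota,\mu\nu^3}\ \text{ for } \nu\in L \text{ with } \nu\bar\nu=1,\qquad N_{B,\iota,\mu}\cong N_{B\op,\iota,\mu^{-1}}.
\end{equation}
The relative Frobenius identifies $L^{(p)}$ with $L$. The twist of our form is then $N_{B^{(p)},\iota^{(p)},\mu^p}$, where $B^{(p)}$ is the base change of $B$ along the Frobenius of $L$. The Brauer class of $B^{(p)}$ is $p$ times that of $B$.\\
\\
Suppose that $p=3$. As $L$ is perfect, $B$ is split. The involution $\iota$ is adjoint to a diagonal hermitian form with entries in $K^\times$. Cubing these entries changes them by squares, so $(B^{(3)},\iota^{(3)})\cong(B,\iota)$. Also $\mu=\nu^3$ with $\nu\bar\nu=1$. The first claim follows from (\ref{moves}).\\
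\\
Suppose that $p\neq3$. Put $B'=B$ if $p\equiv1 \bmod 3$ and $B'=B\op$ if $p\equiv-1\bmod 3$, so that $B^{(p)}\cong B'$. By (\ref{moves}), it suffices to show that $\iota^{(p)}$ corresponds to a conjugate of the involution $\iota$ on $B'$. For $p\geq5$, two unitary involutions on an algebra of degree $3$ are conjugate if the quadratic forms $\Trd(x^2)$ on their symmetric elements are isometric (\cite[Theorem 19.6]{KMRT}). This is the case here, since diagonalization shows that a quadratic form is isometric to its twist. For $p=2$, any two unitary involutions on $B'$ are conjugate. Indeed, they differ by conjugation with an invertible symmetric element $v$, and we have to write $v$ in the form $w\iota(w)$. We may replace $v$ by a general element $wv\iota(w)$, so that $K[v]$ is a cubic \'etale algebra of symmetric elements. This algebra is perfect, hence $v=a^2=a\iota(a)$ for some $a\in K[v]$. This proves the first claim.\\
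\\
Finally, let $p=2$, and let $h\colon J^{(2)}\to J$ be an isometry. The group $\Str(J)(K)$ is Zariski dense in $\Str(J)$ by \cite[18.3]{Borel}. So there is a $g\in\Str(J)(K)$ such that $b=gh(1)$ is regular. Write $b=a^2$ in the perfect algebra $K[b]$. Then $U_a^{-1}gh$ is a norm similarity that maps $1$ to $1$, so it is an isomorphism.
\end{proof}

\subsection{Lifting Automorphisms}
\begin{lemma}\label{normone}
Let $S$ be a local ring with residue field $K$, and let $E$ be a cubic \'etale $S$-algebra. Every element $a\in E\otimes K$ of norm $1$ lifts to an element of $E$ of norm $1$.
\end{lemma}
\begin{proof}
The elements that lift form a group, so it suffices to lift $a^3$ and $a^2$. If $\tilde a$ is any lift of $a$, then $\tilde a^3/N(\tilde a)$ lifts $a^3$ and has norm $1$. Let $\Delta$ be the discriminant algebra of $E$. Then $E\otimes\Delta$ is a Galois algebra over $\Delta$ with a cyclic group $\langle\rho\rangle$ of order $3$. By Hilbert's Theorem 90, $a=x/\rho(x)$ for a unit $x$ of $E\otimes\Delta\otimes K$. Lift $x$ to a unit $\tilde x$. The norm of $\tilde x/\rho(\tilde x)$ from $E\otimes\Delta$ to $E$ lifts $a^2$ and has norm $1$.
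\end{proof}

\begin{prop}\label{liftaut}
Let $S$ be a test ring with residue field $K$, and let $J$ be an Albert algebra over $S$. Then the following reduction maps are surjective:
\begin{enumerate}
\item $\Str(J)(S)\to\Str(J)(K)$,
\item $\Inv(J)(S)\to\Inv(J)(K)$,
\item $\Aut(J)(S)\to\Aut(J)(K)$, provided that $p=2$.
\end{enumerate}
\end{prop}
\begin{proof}
The first map is surjective by Theorem \ref{TW}, because scalars and invertible elements lift.\\
\\
Let $\Lambda$ be the image of the second map. By the first part, $\Lambda$ is normal in $\Str(J)(K)$ and contains all commutators of this group. As $\Str(J)(K)$ is dense, $\Lambda$ is dense in the derived group $\Inv(J)_K$.

We claim that every $a\in J\otimes K$ of norm $1$ lifts to an element of norm $1$. By density, $g(a)$ is regular for some $g\in\Lambda$, so we may assume that $a$ is regular. Then Lemma \ref{normone} applies to $E=S[\tilde a]$ for any lift $\tilde a$. This proves the claim, and it follows that
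\begin{equation}\label{Ua}
U_a\in\Lambda\quad\text{whenever } N(a)=1.
\end{equation}
Let $Z$ be the abelian group $\Str(J)(K)/\Lambda$. Let $Z_0\leq Z$ be the image of the scalars, and let $[a]\in Z$ be the class of $U_a$. Applying (\ref{Ua}) to $a^3/N(a)$ gives $[a]^3\in Z_0$. Therefore
\[ [U_{a^{-1}}(b)]=[a]^{-2}[b]\equiv[a][b] \mod Z_0. \]
Also $[a]^{-1}=[a^{-1}]$. By Theorem \ref{TW}, every element of $Z$ is thus represented by some $\lambda U_c$. Suppose that this operator has multiplier $1$, that is, $\lambda^3N(c)^2=1$. Then $\nu=\lambda^2N(c)$ satisfies $\nu^2=\lambda$ and $N(\nu c)=1$. Hence $\lambda U_c=U_{\nu c}$ lies in $\Lambda$ by (\ref{Ua}). We conclude that $\Lambda=\Inv(J)(K)$.\\
\\
Now let $p=2$ and $g\in\Aut(J)(K)$. Choose a regular invertible element $c\in J\otimes K$, and lift $gU_c$ to $h\in\Str(J)(S)$. Then $b=h(1)$ reduces to $g(c)^2$, which is regular because squaring is injective on eigenvalues. The algebra $S[b]$ is \'etale over the perfect ring $S$, so it is perfect. Let $a\in S[b]$ be the square root of $b$. It reduces to the unique square root of $g(c)^2$ in $K[g(c)^2]=K[g(c)]$, which is $g(c)$. Hence $U_a^{-1}h$ fixes $1$, so it is an automorphism of $J$. It reduces to $U_{g(c)}^{-1}gU_c=g$.
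\end{proof}

\section{The Main Results}\label{main}
We first verify Proposition \ref{crit1} for the groups of small rank, and then Proposition \ref{crit2} for the larger ones.

\subsection{Trivial Torsors in Characteristic $2$}
Let $K$ be a perfect field of characteristic $2$. Every non-singular quadratic form of dimension at least $4$ over $K$ is isotropic. Indeed, its polar form vanishes on some plane, and on this plane the form is the square of a linear form. It follows that octonion algebras over $K$ are split, and that non-singular forms of even dimension with trivial Arf invariant are hyperbolic. Since $H^1(K,\mu_2)=K^\times/K^{\times2}$ is trivial as well, we get
\begin{equation}\label{vanish}
H^1(K,G)=1\quad\text{for } G=\SL_n,\ \Sp_{2n},\ \Spin_{2n},\ G_2.
\end{equation}

\begin{prop}\label{trivial}
Let $p=2$. Assume that $G$ is one of the groups in (\ref{vanish}), or that $\Gamma={}^2F_4(q)$. Then the underlying torsor of every Frobenius module over a field $K\supseteq k$ is trivial.
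\end{prop}
\begin{proof}
By Lemma \ref{perfect}, we may assume that $K$ is perfect. By (\ref{vanish}), only $\Gamma={}^2F_4(q)$ remains. The underlying torsor corresponds to an Albert algebra $J$. As octonion algebras over $K$ are split, it suffices to show that $J$ is not a division algebra.\\
\\
Let $P$ be a Sylow $3$-subgroup of $\Gamma$, and let $s$ be a central element of $P$ of order $3$. The centralizer $C$ of $s$ in $G$ is connected, $F$-stable and contains $P$. By the classification of elements of order $3$ in $F_4$, it is of type $A_2\tilde A_2$, $B_3T_1$ or $C_3T_1$. Now $F$ interchanges long and short roots, so $C$ has equally many roots of both lengths. Thus $C$ is of type $A_2\tilde A_2$, and its center is $\langle s\rangle$.

The simply connected cover $\tilde C$ of $C$ is defined over $\F_q$, and it is isomorphic to $\SL_3\times\SL_3$ over $\F_{q^2}$. The endomorphism $F$ lifts to $\tilde C$ and interchanges the two factors. It therefore acts with trace zero on the center $(\Z/3\Z)^2$ of $\tilde C$. It acts trivially on the quotient $\langle s\rangle$, so it acts by $-1$ on the kernel of $\tilde C\to C$. Hence $z\mapsto z^{-1}F(z)$ is bijective on this kernel, and $\tilde C^F\to C^F$ is an isomorphism. This shows that over $\F_{q^2}$, the inclusion $P\to G$ factors through $\SL_3\times\SL_3$.\\
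\\
Every $\Gamma$-torsor over $K$ reduces to $P$ over a separable extension $K'$ of degree prime to $3$. We may assume that $K'$ contains $\F_{q^2}$. Then $J$ splits over $K'$, because $\SL_3\times\SL_3$ has no non-trivial torsors. By Corollary \ref{division}, $J$ is not a division algebra.
\end{proof}

\subsection{Octonion Algebras in Odd Characteristic}
Let $p$ be odd, and let $O$ be the split octonion algebra over $k$, so that $G_2=\Aut(O)$. A \emph{basic triple} in an octonion algebra is a triple $(e_1,e_2,e_3)$ of elements of invertible norm with
\[ e_1\perp1,\qquad e_2\perp 1,e_1,\qquad e_3\perp1,e_1,e_2,e_1e_2. \]
By Cayley--Dickson doubling, basic triples exist over every field. Two basic triples with the same norms are related by a unique isomorphism of the algebras. Over a field, two octonion algebras with isometric norms are isomorphic. See \cite[Chapter 1]{SV} for these facts.

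\begin{lemma}\label{oct}
Let $A\leq G_2(k)$ be elementary abelian of order $8$, and let $T$ be a $G_2$-torsor over a field $K\supseteq k$ with octonion algebra $C$. Then $T/A$ and $\Aut(C)$ are $K$-rational.
\end{lemma}
\begin{proof}
The eigenspaces $O_\chi$ of $A$ are mutually orthogonal and non-degenerate, and $O_\chi O_\psi\subseteq O_{\chi\psi}$. Each non-zero eigenspace contains an invertible element. So the characters that occur form a group, and their eigenspaces have equal dimension. As $A$ acts faithfully, all eight characters occur, each with multiplicity one. Eigenvectors for a basis of the character group form a basic triple. The stabilizer of the three lines they span is $\mu_2^3$, so it equals $A$. Hence $T/A$ is the variety of triples of lines spanned by basic triples of $C$. It is obtained by choosing points successively in open subsets of projective bundles of relative dimensions $6$, $5$ and $3$. It is therefore rational.\\
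\\
Fix a basic triple of $C$ with norms $c_1,c_2,c_3$. Then $\Aut(C)$ is isomorphic to the variety of all basic triples with these norms. Choosing $e_1,e_2,e_3$ in turn describes this variety as a tower of three fibrations in smooth affine quadrics. At the $i$-th step, the generic fiber consists of the vectors of norm $c_i$ orthogonal to the subalgebra generated by the previous vectors. This subalgebra is isometric to the corresponding one for the fixed triple. By Witt cancellation, its orthogonal complement represents $c_i$. So each generic fiber has a rational point and is rational.
\end{proof}

We realize $\Spin_8$ as the group of triples $(g_1,g_2,g_3)\in\SO(O)^3$ with $g_3(xy)=g_1(x)g_2(y)$. The diagonal subgroup is $G_2$. The map $g\mapsto(g_1(1),g_2(1))$ identifies $\Spin_8/G_2$ with the product of two copies of the quadric of octonions of norm $1$. The triality $\tau$ fixes $G_2$ pointwise and permutes the three orthogonal representations cyclically (see \cite{AG} and \cite[\S35]{KMRT}).

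\begin{prop}\label{odd}
Let $p$ be odd, and let $\Gamma$ be $G_2(q)$, ${}^2G_2(q)$ or ${}^3D_4(q)$. Then the assumptions of Proposition \ref{crit1} hold for a subgroup $A\cong(\Z/2\Z)^3$.
\end{prop}
\begin{proof}
For $G_2(q)$ and ${}^3D_4(q)$, let $A\leq G_2(\F_p)\leq\Gamma$ be the group of sign changes of a basic triple over $\F_p$. For ${}^2G_2(q)$, let $A$ be a Sylow $2$-subgroup, which is elementary abelian of order $8$. As $G_2$ has trivial center, $A$ meets the center of $G$ trivially. If $G=G_2$, both assumptions follow from Lemma \ref{oct}.\\
\\
Let $G=\Spin_8$, and let $(T,\varphi)$ be a Frobenius module over $K$. The torsor $T$ defines three quadratic spaces $(V_i,n_i)$ and a bilinear map $V_1\times V_2\to V_3$ with $n_3(xy)=n_1(x)n_2(y)$. The isomorphism $\varphi$ shows that, in a suitable cyclic order, each $n_i$ is isometric to the Frobenius twist of the next one. Since $q$ is odd, every quadratic form is isometric to its twist. So all $n_i$ are isometric to one form $n$.

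Choose $x$ with $\lambda=n_1(x)\neq0$. Multiplication by $x$ shows that $\lambda n\cong n$. As $n$ represents $\lambda$, it represents $\lambda^2$ and hence $1$. Therefore $T/G_2=\{n_1=1\}\times\{n_2=1\}$ is rational. The generic fiber of $T/A\to T/G_2$ is the quotient of a $G_2$-torsor by $A$, so it is rational by Lemma \ref{oct}. This proves the first assumption.\\
\\
The twist of $G$ by an $A$-torsor is the group $G_C$ defined like $\Spin_8$, with $O$ replaced by an octonion algebra $C$. It is an $\Aut(C)$-torsor over a product of two quadrics, each of which contains the point $1$ and is thus rational. The generic fiber becomes trivial as a $G_C$-torsor. The octonion algebra it defines therefore has the same norm form as $C$, so it is isomorphic to $C$. Hence the generic fiber is a trivial torsor, and it is rational by Lemma \ref{oct}. This proves the second assumption.
\end{proof}

\subsection{Noether's Problem for Groups of Small Rank}
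\begin{thm}\label{main1}
Let $\Gamma$ and $k_0$ be as in one of the following cases.
\begin{enumerate}
\item $\Gamma$ is ${}^2B_2(q)$, ${}^2F_4(q)$ or $G_2(q)$ with $q$ even, and $k_0=\F_2$.
\item $\Gamma$ is ${}^2G_2(q)$ or $G_2(q)$ with $q$ odd, and $k_0=\F_q$.
\item $\Gamma={}^3D_4(q)$ and $k_0=\F_{q^3}$.
\end{enumerate}
Let $k$ be any field containing $k_0$. Then $k(V)^\Gamma$ is stably rational for every faithful representation $V$, and $k(x_\gamma\mid\gamma\in\Gamma)^\Gamma$ is rational over $k$.
\end{thm}
\begin{proof}
In the second and third case, Proposition \ref{crit1} applies. This follows from Proposition \ref{odd} if $q$ is odd. If $q$ is even, it follows from Proposition \ref{trivial} with $A=1$, as split groups are rational.\\
\\
In the first case, we replace $G$ by the Weil restriction $H$ of $G_{\F_q}$ to $\F_2$. This group is $\F_2$-rational, and $H(\F_2)=G(\F_q)$. Let $\phi$ be its Frobenius endomorphism over $\F_2$. For $G_2(q)$, put $F_H=\phi$. For the other two groups, write $q=2^{2m+1}$. Let $\sigma$ be the automorphism of $H$ induced by squaring on $\F_q$, and put $F_H=\theta\circ\sigma^m$. On $H(R)=G(R\otimes\F_q)$, the map $\theta^2$ is induced by squaring on $R\otimes\F_q$. Thus $\theta^2=\phi\circ\sigma$ and $F_H^2=\phi\circ\sigma^{2m+1}=\phi$. On $H(\F_2)$, the map $F_H$ agrees with $F$.

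In all three cases, the pair $(H,F_H)$ therefore fits Section \ref{notation} with $Q=2$ and has the fixed group $\Gamma$. The $H$-torsor induced by a $\Gamma$-torsor over a field $K$ is the Weil restriction of the induced $G$-torsor over $K\otimes\F_q$. This algebra is a product of fields containing $\F_q$, so the torsor is trivial by Proposition \ref{trivial}. Hence Proposition \ref{crit1} applies to $H$ with $A=1$.\\
\\
We have shown that $k(V)^\Gamma(t_1,\dots,t_d)$ is rational for every faithful $V$, where $d$ is the dimension of $H$ in the first case and of $G$ otherwise. It remains to treat the regular representation $W$. The natural module of $G$, or its Weil restriction, is a faithful $\Gamma$-module of dimension at most $d$. The group $\Gamma$ has a unique minimal normal subgroup, and this is not a $p$-group. It therefore acts non-trivially on some composition factor $V$ of this module. Then $V$ is faithful, and it is a quotient of $W$ because it is irreducible. The order formulas give $|\Gamma|\geq2d$ in all cases. By Lemma \ref{noname}, $k(W)^\Gamma$ is rational over $k(V)^\Gamma$ of transcendence degree $|\Gamma|-\dim V\geq d$. Hence it is rational over $k$.
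\end{proof}

\subsection{The Types $F_4$, $E_6$ and $E_7$}
The split simply connected group $E_7$ has a maximal parabolic subgroup with abelian unipotent radical whose Levi subgroup $M$ has derived group $E_6$. The center of $M$ decomposes the $56$-dimensional module into pieces of dimensions $1,27,27,1$. The action on a $27$-dimensional piece identifies $M$ with $\Str(J_0)$. In particular, $F_4\leq M\leq E_7$ over $\F_p$.

\begin{lemma}\label{E7}
Over an infinite perfect field $K$ of characteristic $2$, every $E_7$-torsor $T$ is induced from an $F_4$-torsor.
\end{lemma}
\begin{proof}
Let $V$ be the $56$-dimensional module. It has a basis of weight vectors $v_\mu$ on which the root elements act with coefficients $\pm1$; let $x_\mu$ be the coordinates. Consider the non-singular quadratic form
\[ n=\sum_{\{\mu,-\mu\}}x_\mu x_{-\mu}. \]
For a root $\alpha$, the root element $u_\alpha(t)$ adds $tx_{\mu-\alpha}$ to $x_\mu$ if $\langle\mu,\alpha^\vee\rangle=1$, and fixes the other coordinates. It thus adds $tx_{\mu-\alpha}x_{-\mu}$ to the summand of $\{\mu,-\mu\}$, and the same term to the summand of $\{\alpha-\mu,\mu-\alpha\}$. These pairs are distinct, so the two terms cancel. Hence $n$ is invariant.

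Let $v_+$ and $v_-$ be the highest and the lowest weight vector. Applying the Lie algebra to $v_++v_-$ produces both $27$-dimensional pieces and the vector $v_+-v_-$. So there is an orbit of dimension at least $55$, and the invariants have transcendence degree at most $1$. If $f$ is a homogeneous invariant of degree $e>0$, then $f^2/n^e$ is therefore constant. Thus the null cone of $V$ is $\{n=0\}$.\\
\\
The twist of $n$ by $T$ is isotropic over $K$. So the null cone of ${}^TV$ contains a non-zero $K$-point. Since $K$ is perfect, Kempf's theorem (\cite[Section 4]{Kempf}) provides a cocharacter of the twisted group, defined over $K$, that contracts this point to $0$. The twisted group thus has a proper parabolic subgroup over $K$, and $T$ reduces to a proper standard Levi subgroup. By Hilbert's Theorem 90, it reduces further to the derived group of this Levi subgroup. That group is split and simply connected, and it is either $E_6$ or a product of groups of types $A$ and $D$. In the latter case $T$ is trivial by (\ref{vanish}). In both cases $T$ is induced from an $M$-torsor $T'$. The quotient $M/F_4$ is the set of invertible elements of $J_0$. So $T'/F_4$ is a dense open subset of a vector space. It has a $K$-point, and hence $T'$ reduces to $F_4$.
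\end{proof}

\begin{thm}\label{main2}
Let $k$ be an infinite field. The group $\Gamma$ has a generic polynomial over $k$ in each of the following cases.
\begin{enumerate}
\item $\Gamma$ is the simply connected group $E_6(q)$ and $k\supseteq\F_q$.
\item $\Gamma$ is the simply connected group ${}^2E_6(q)$ and $k\supseteq\F_{q^2}$.
\item $\Gamma$ is $F_4(q)$ or $E_7(q)$ with $q$ even, and $k\supseteq\F_q$.
\end{enumerate}
\end{thm}
\begin{proof}
We verify the assumptions of Proposition \ref{crit2}. Let $S$ be a test ring with residue field $K$, and let $(T,\varphi)$ be a Frobenius module over $K$.\\
\\
First let $G=E_6=\Inv(J_0)$. For $\tau$ we take the inverse transpose with respect to the trace form of $J_0$. It fixes $F_4$ pointwise and inverts the center $\mu_3$. Thus $F$ preserves the subgroup $F_4\times\mu_3$. It acts as $\Frob_q$ on the first factor and as the $r$-th power map on the second, where $r=q$ for $E_6(q)$ and $r=-q$ for ${}^2E_6(q)$.

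The torsor $T$ corresponds to a twisted form of the cubic form $N_{J_0}$. Choose a vector on which this form takes a non-zero value $\lambda$, and use it as the unit element. This writes the form as $\lambda N_J$ for an Albert algebra $J$. In other words, $T$ is induced from the $(F_4\times\mu_3)$-torsor $(J,\lambda)$. Then $F_*T$ corresponds to $\lambda^rN_{J^{(q)}}$, which is isometric to $\lambda^rN_J$ by Proposition \ref{twist}. As $F_*T\cong T$, the scalar $\lambda^{r-1}$ is the multiplier of an element of $\Str(J)(K)$. So is $\lambda^3$. If $r\not\equiv1\bmod3$, it follows that $\lambda$ is a multiplier, and we may take $\lambda=1$.

Lift $J$ to an Albert algebra $\tilde J$ over $S$ by Proposition \ref{liftalbert}. Lift $\lambda$ to a unit $\tilde\lambda$, with $\tilde\lambda=1$ if $r\not\equiv1\bmod3$. Let $\tilde T$ be the torsor of the form $\tilde\lambda N_{\tilde J}$. In either case $\tilde\lambda^{r-1}$ is a cube. Proposition \ref{twist}, applied over the perfect field $\Quot(S)$, therefore shows that $F_*\tilde T\cong\tilde T$ over this field. The automorphism group of $\tilde T$ is $\Inv(\tilde J)(S)$, so the second assumption holds by Proposition \ref{liftaut}.\\
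\\
Next let $p=2$ and $G=F_4$. Then $T$ corresponds to an Albert algebra $J$, and we let $\tilde T$ correspond to a lift $\tilde J$. The two assumptions hold by the last parts of Propositions \ref{twist} and \ref{liftaut}.\\
\\
Finally, let $p=2$ and $G=E_7$. By Lemma \ref{E7}, $T$ is induced from the $F_4$-torsor of an Albert algebra $J$. Let $\tilde T$ be induced from a lift $\tilde J$. The first assumption holds by Proposition \ref{twist}, since $F$ restricts to $\Frob_q$ on $F_4$.

Let $\tilde G$ be the automorphism group scheme of $\tilde T$. The group $F_4$ normalizes $M$ and acts linearly on the two opposite unipotent radicals. Hence $\tilde G$ contains an open cell
\[ \Omega\cong U^-\times\Str(\tilde J)\times U^+, \]
where $U^-$ and $U^+$ are the vector groups of free $S$-modules. By Proposition \ref{liftaut}, every element of $\Omega(K)$ lifts to $\Omega(S)$. Moreover, $\Omega(K)$ is Zariski dense in $\tilde G_K$. For $g\in\tilde G(K)$, it therefore meets the open set $g\Omega^{-1}$, so $g$ is a product of two elements of $\Omega(K)$. Thus $g$ lifts, and the second assumption holds.
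\end{proof}

\begin{cor}
Let $G$ be a split, simple and simply connected group in characteristic $2$ that is not of type $E_8$. Let $F$ be a standard Frobenius endomorphism, possibly composed with a graph automorphism or a special isogeny. Then $G^F$ has a generic polynomial over every infinite field containing $\F_Q$.
\end{cor}
\begin{proof}
The types $B_n$ and $C_n$ give isomorphic finite groups. The classical types, $G_2$ and ${}^2F_4$ are therefore covered by Propositions \ref{trivial} and \ref{crit1} together with Theorem \ref{saltman}. The remaining types are covered by Theorem \ref{main2}.
\end{proof}

\begin{rem}
For odd $q$, the proof for $F_4(q)$ breaks down at the square roots in Propositions \ref{twist} and \ref{liftaut}. The proof for $E_7(q)$ breaks down at Lemma \ref{E7}. For $E_8$, we know no parametrization of the torsors that could replace Theorem \ref{tits}.
\end{rem}

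\section{Grunwald Problems}\label{grunwald}
By a theorem of Saltman, a generic polynomial allows one to prescribe completions. We record what this gives for our groups. No restriction on the ramification is needed.

\begin{thm}
Let $K$ be a global function field, and let $\Gamma$ be a group to which Theorem \ref{main1} or Theorem \ref{main2} applies with $k=K$. Let $\Sigma$ be a finite set of places of $K$, and for each $v\in\Sigma$ let $Y_v$ be a $\Gamma$-torsor over the completion $K_v$. Then there is a Galois field extension $E/K$ with group $\Gamma$ such that $\Spec(E\otimes_KK_v)\cong Y_v$ for all $v\in\Sigma$.
\end{thm}
\begin{proof}
For each conjugacy class of $\Gamma$, add a new place to $\Sigma$, together with the unramified torsor whose Frobenius element lies in this class. Since $\Gamma$ has a generic polynomial over $K$, it has a generic Galois extension, and so there is a $\Gamma$-torsor over $K$ with the prescribed completions (\cite[Section 5]{SalGeneric}). The image of the corresponding homomorphism from the absolute Galois group of $K$ to $\Gamma$ meets every conjugacy class. By Jordan's lemma, it equals $\Gamma$. The torsor is therefore the spectrum of a field.
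\end{proof}

\end{document}
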